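\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\qQ}{\mathrm{q}_{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{set}[thm]{Setting}
\numberwithin{equation}{section}

\title[Gorenstein terminal Fano fourfolds]{The Fano index of a Gorenstein terminal Fano fourfold is at most $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $6$ is the largest $\mathbb Q$-Fano index of a weak Fano $4$-fold with Gorenstein terminal singularities, and that exactly three families of Fano $4$-folds attain it. In every dimension $n\ge 4$, assuming in addition that the singularities are isolated, we obtain the bound $3(n+2)/2$, which is attained for infinitely many $n$. There is no restriction on the Picard number. The proof uses a Riemann--Roch formula without local terms, bounds for the slopes of the tangent sheaf, and adjunction on surfaces.
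\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{Fano} (resp., \emph{weak Fano}) variety we mean a normal complex projective variety $Y$ for which $-K_Y$ is ample (resp., nef and big). Fano varieties with terminal singularities are among the end products of the minimal model program. Neither $\mathbb Q$-factoriality nor Picard number $1$ is part of our definition.

A basic invariant of a canonical weak Fano variety $Y$ is its \emph{$\mathbb Q$-Fano index}
\[
\qQ(Y)=\max\{q\in\mathbb Z\mid -K_Y\sim_{\mathbb Q}qB\text{ for some Weil divisor }B\}.
\]
A Fano manifold of dimension $n$ has index at most $n+1$ \cite{KO}. On a singular variety $B$ need not be Cartier, and the index can be much larger. For Fano $3$-folds the optimal bounds are known. They are $66$ for canonical singularities \cite{JL}, $42$ for Gorenstein canonical singularities \cite{Liu25}, and $19$ for terminal singularities \cite{Suz,Pro}. For Gorenstein terminal singularities the bound is $4$, because $B$ is then Cartier \cite{Kaw88}.

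In dimension $4$, Wang \cite{Wang} predicted the values $3486$, $1806$, and $881$ for the first three classes. The fourth class, which is our subject, no longer reduces to Cartier divisors, as $\PP(1,1,1,1,2)$ shows. The closest result is due to Bie and Yu \cite{BY}. For a $\mathbb Q$-factorial Gorenstein terminal Fano $4$-fold of Picard number $1$, they show that $(-K_Y)^4\le 648$ and that $\qQ(Y)^3$ divides $(-K_Y)^4$. This gives $\qQ(Y)\le 8$ in that case. We determine the optimal bound for all weak Fano $4$-folds of this class, together with the extremal varieties.

\begin{thm}\label{main}
Let $Y$ be a weak Fano $4$-fold with Gorenstein terminal singularities. Then $\qQ(Y)\le 6$. If $\qQ(Y)=6$, then the anticanonical model of $Y$ is one of the following:
\begin{enumerate}
\item a hypersurface of degree $6$ in $\PP(1,1,2,2,3,3)$;
\item a hypersurface of degree $4$ in $\PP(1,1,1,2,2,3)$;
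\item $\PP(1,1,1,1,2)$.
\end{enumerate}
\end{thm}

\begin{ex}
\begin{enumerate}
\item A general member of each of these families has index $6$. Its singular points have type $\frac12(1,1,1,1)$ or $\frac13(1,1,2,2)$, so they are Gorenstein and terminal. The anticanonical degrees are $216$, $432$, and $648$. Smooth hypersurfaces in $\PP^5$ realize the indices $1,\dots,5$. Thus the set of indices is exactly $\{1,\dots,6\}$.
\item Terminality is needed: $\PP(1,1,1,2,5)$ has isolated Gorenstein canonical singularities and index $10$.
\end{enumerate}
\end{ex}

In high dimensions the index of a Gorenstein terminal Fano variety can be doubly exponential in the dimension \cite[\S4]{Wang}. This cannot happen when the singularities are isolated.

\begin{thm}\label{higher}
Let $Y$ be a weak Fano variety of dimension $n\ge4$ with isolated Gorenstein terminal singularities. Then $\qQ(Y)\le \frac32(n+2)$.
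\end{thm}

\begin{ex}
Let $n=2k-2$, where $k\ge4$ and $3\nmid k$. Then $\PP(1^{n-1},3,k)$ is Gorenstein of index $3k=\frac32(n+2)$. It has two singular points, which are terminal by the Reid--Tai criterion since $n-1>k$. So Theorem~\ref{higher} is optimal when $n\equiv0,2\bmod 6$. It is not optimal for $n=4$, and we do not claim optimality for the other values of $n$.
\end{ex}

The same Riemann--Roch formula applies to fibrations. Mori and Prokhorov \cite{MP} showed that multiple fibers of terminal del Pezzo fibrations have multiplicity at most $6$. For Gorenstein $4$-folds we have the following.

\begin{prop}\label{fibers}
Let $Y$ be a projective Gorenstein terminal $4$-fold, and let $Y\to T$ be a fibration over a smooth curve whose general fiber is Fano. Then every multiple fiber has multiplicity $2$.
\end{prop}

\subsection{Obstacles and outline}
After a reduction (Lemma~\ref{reduction}) we work on a Fano $4$-fold $X$ with $L=-K_X\sim qA$ and $q\ge6$. As in dimension $3$ \cite{Kaw92,Suz}, we want to combine Riemann--Roch with a lower bound for $c_2$. The obstacle is that terminal singularities are not classified in dimension $4$, so their contributions to $\chi(sA)$ are unknown.

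To remove these contributions we consider $\chi(D)-\chi(D+K_X)$, a device used by Jiang and Liu \cite[\S4]{JL} on canonical $3$-folds. In our situation all the local terms cancel. A recurrence of this kind is also used in \cite{BY}. As a result, $q$ and the two integers
\[
e=A^3\cdot L,\qquad h=h^0(X,A)
\]
determine the Hilbert series of $A$ (Theorem~\ref{hilbert}).

Next we show that $h>e$ (Theorem~\ref{KM}). For $q\ge7$ this would follow from Liu's Kawamata--Miyaoka type inequality \cite{Liu26}, but the case $q=6$ requires a better constant. We obtain it from a version, along the leaves of a foliation, of the jet estimate of Bie and Yu \cite[\S3]{BY}, which builds on work of Lyu and Zhang. The same estimate proves Theorem~\ref{higher}.

Terminality prevents $X$ from being covered by rational curves of $L$-degree at most $2$. Applying this to the surfaces cut out by two members of $|A|$, and using a parity constraint when $|A|$ is composed with a pencil, we are left with three pairs $(e,h)$ (Theorem~\ref{candidates}). Finally we compute the section ring in each case. The case $(e,h)=(1,2)$ is the most delicate: we cut $X$ down to a curve of genus $2$, in the manner of Fujita's ladders \cite{Fuj}, and find that $X$ would be a cone if $q\ge7$.

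\section{Preliminaries}

We follow the terminology of \cite{KM}. The pullback of a $\mathbb Q$-Cartier divisor is often denoted by the same letter. Kawamata--Viehweg vanishing is used in its form for $\mathbb Q$-Cartier Weil divisors \cite[Theorem~1-2-5]{KMM}.

\subsection{Nearly Cartier divisors}
We call a Weil divisor \emph{nearly Cartier} if it is $\mathbb Q$-Cartier and is Cartier outside a finite set.

\begin{lem}\label{nearly}
On a projective Gorenstein terminal $4$-fold, every $\mathbb Q$-Cartier Weil divisor $D$ is nearly Cartier.
\end{lem}

\begin{proof}
A general very ample divisor $H$ is a Gorenstein terminal $3$-fold, and $\OO(D)|_H$ is reflexive. On such a $3$-fold every $\mathbb Q$-Cartier Weil divisor is Cartier \cite[Lemma~5.1]{Kaw88}. By Nakayama's lemma, $\OO(D)$ is invertible along $H$. A closed set disjoint from $H$ is finite.
\end{proof}

\begin{lem}\label{integer}
On a normal projective variety, let $Z$ be a subvariety of dimension $r\ge1$, let $H$ be Cartier, and let $D_1,\dots,D_{r-1}$ be nearly Cartier. Then $D_1\cdots D_{r-1}\cdot H\cdot Z\in\mathbb Z$.
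\end{lem}

\begin{proof}
By linearity we may assume that $H$ is very ample and general. Then all the $D_i$ are Cartier near $H\cap Z$.
\end{proof}

\subsection{Anticanonical models}

\begin{set}\label{setting}
Let $Y$ be a $\mathbb Q$-factorial Gorenstein terminal weak Fano variety of dimension $n\ge4$, with $-K_Y\sim qB$ for a Weil divisor $B$ and an integer $q\ge3$. Let $\varphi\colon Y\to X$ be the anticanonical model. It is a Gorenstein canonical Fano variety. Put
\[
A=\varphi_*B,\qquad L=-K_X\sim qA,\qquad V=L^n,
\]
and assume that $A$ is nearly Cartier. For a subvariety $Z\subset X$ of dimension $r\ge1$, define
\[
\deg Z=A^{r-1}\cdot L\cdot Z.
\]
This is a positive integer by Lemma~\ref{integer}. Put $e=\deg X$ and $h=h^0(X,A)$.
\end{set}

\begin{lem}\label{reduction}
Let $Y_0$ be a Gorenstein terminal weak Fano variety of dimension $n\ge4$ with $-K_{Y_0}\sim_{\mathbb Q}qB_0$, where $B_0$ is a Weil divisor and $q\ge3$. Suppose that $n=4$ or that $Y_0$ has isolated singularities. Let $Y_1\to Y_0$ be the cyclic cover defined by the torsion class $K_{Y_0}+qB_0$. Then a small $\mathbb Q$-factorialization $Y$ of $Y_1$, with the pullback of $B_0$, is as in Setting~\ref{setting}.
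\end{lem}

\begin{proof}
In both cases $B_0$ is nearly Cartier, so the cover is \'etale outside a finite set. Hence $Y_1$ is a Gorenstein terminal weak Fano variety \cite[Proposition~5.20]{KM}. The pullback $B_1$ of $B_0$ is nearly Cartier, and $-K_{Y_1}\sim qB_1$. The variety $Y$ exists by \cite{BCHM} and has the same anticanonical model $X$ as $Y_1$. Over the complement of a finite subset of $X$, the divisor $B_1$ is Cartier and relatively numerically trivial. By the relative base point free theorem it descends to a Cartier divisor there. So $A$ is nearly Cartier.
\end{proof}

\begin{lem}\label{conics}
In Setting~\ref{setting}, the rational curves of degree at most $2$ lie in a proper closed subset of $X$.
\end{lem}

\begin{proof}
These curves form a bounded family, so otherwise some irreducible family of them dominates $X$. Take a resolution $W\to Y$ that is an isomorphism over the smooth locus and such that the preimage of the singular locus is a divisor $\bigcup E_i$. Then $K_W=-L+\sum k_iE_i$ with all $k_i>0$. The strict transform $C\subset W$ of a general curve of the family is free, so
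\[
2\le -K_W\cdot C=L\cdot C-\sum k_iE_i\cdot C.
\]
Thus $L\cdot C=2$ and $C$ misses every $E_i$. Then $B$ is Cartier along $C$, and $qB\cdot C=2$ contradicts $q\ge3$.
\end{proof}

\subsection{Section rings}\label{rings}
In Setting~\ref{setting}, put $R=\bigoplus_{s\ge0}H^0(X,sA)$, so that $X=\Proj R$. The sheaves $\OO_X(sA)$ are Cohen--Macaulay \cite[Corollary~5.25]{KM}. By vanishing and Serre duality, $H^i(X,sA)=0$ for $0<i<n$ and all $s$. Hence $R$ is a Gorenstein domain with $\omega_R=R(-q)$; see \cite{Wat}.

Suppose that $n=4$, and let $R'$ be the quotient of $R$ by a homogeneous regular sequence of length $3$ whose degrees have sum $k$. Then $R'$ is Gorenstein of dimension $2$, with $\omega_{R'}=R'(k-q)$. For the Cohen--Macaulay curve $T=\Proj R'$, local duality gives
\begin{equation}\label{curve}
H^0(T,\OO_T(s))=R'_s,\qquad H^1(T,\OO_T)^*=R'_{k-q}.
\end{equation}
We have $\OO_T(q)=\OO_X(L)|_T$. If $A$ is Cartier along $T$, then $\OO_T(s)=\OO_X(sA)|_T$ for every $s$, and $\omega_T=\OO_T(k-q)$.

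\section{A Riemann--Roch formula for Gorenstein fourfolds}

\subsection{Cancellation of the local terms}

\begin{thm}\label{RR}
Let $X$ be a projective Gorenstein canonical $4$-fold, let $W\to X$ be a resolution, and let $D$ be nearly Cartier on $X$. Then
\[
\chi(X,D)-\chi(X,D+K_X)=-\frac16D^3\cdot K_X+\frac1{12}D\cdot c_1(W)\cdot c_2(W).
\]
\end{thm}

\begin{proof}
For a $\mathbb Q$-Cartier $\mathbb Q$-divisor $D$, put $P(D)=\int_W\exp(D)\operatorname{td}(W)$. Since $X$ has rational singularities, $P(D)=\chi(X,D)$ when $D$ is Cartier. For such $D$, Serre duality gives $P(D+K_X)=P(-D)$. This is a polynomial identity, so it holds for all $D$.

Now let $D$ be nearly Cartier and let $H$ be a general very ample divisor. Then $D$ is Cartier near $H$, the variety $H$ has rational singularities, and its preimage $H_W$ is smooth. Hirzebruch--Riemann--Roch on $H_W$ gives
\[
\chi(X,D)-\chi(X,D-H)=\chi(H_W,D)=P(D)-P(D-H).
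\]
Hence $\chi(X,D)-P(D)$ is unchanged when a Cartier divisor is added to $D$. As $K_X$ is Cartier, the difference in the statement equals $P(D)-P(-D)$. Expanding this gives the formula.
\end{proof}

\subsection{Integrality constraints}

\begin{cor}\label{parity}
If $D$ and $D'$ are nearly Cartier on a projective Gorenstein canonical $4$-fold $X$, then $(D^2\cdot D'+D\cdot D'^2)\cdot K_X$ is an even integer.
\end{cor}

\begin{proof}
Subtract the formulas for $D$ and for $D'$ from the formula for $D+D'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fibers}]
Let $kD$ be a fiber, where $D$ is a Weil divisor. It is nearly Cartier by Lemma~\ref{nearly}, and $D^3\cdot K_Y=0$. Let $F$ be a general fiber of a resolution $W$ of $Y$. Then
\[
kD\cdot c_1(W)\cdot c_2(W)=c_1(F)\cdot c_2(F)=24\chi(\OO_F)=24.
\]
By Theorem~\ref{RR}, $2/k$ is an integer.
\end{proof}

\subsection{The Hilbert series}
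Keep Setting~\ref{setting} with $n=4$. Fix a resolution $W\to Y$ that is an isomorphism over the smooth locus, and put $c=c_2(W)\cdot A\cdot L$. The singular locus of $Y$ has dimension at most $1$, so $K_W^2\cdot L^2=V=q^3e$.

\begin{thm}\label{hilbert}
We have $h=\frac e6+\frac c{12}$ and
\begin{equation}\label{series}
\sum_{s\ge0}(\dim R_s)\,t^s=\frac{(1-t)^4+ht(1-t)^2+et^2}{(1-t)^4(1-t^q)}.
\end{equation}
In particular, $\dim R_s=hs+e\binom{s+1}3$ for $0<s<q$.
\end{thm}

\begin{proof}
With $P$ as above, $P(uL)$ is invariant under $u\mapsto-1-u$. So it is a polynomial in $u(u+1)$. Its coefficients of $u^4$ and $u^2$ are $V/24$ and $(V+qc)/24$. Hence
\[
P(uL)=1+\frac{qc}{24}u(u+1)+\frac V{24}u^2(u+1)^2.
\]
For $s>0$, neither $sA$ nor $(s-q)A$ has higher cohomology. By the proof of Theorem~\ref{RR},
\[
\dim R_s-\dim R_{s-q}=P(sA)-P(-sA)=\frac{es^3}6+\frac{cs}{12}.
\]
The case $s=1$ gives the formula for $h$. The right-hand side then equals $hs+e\binom{s+1}3$, and summation gives \eqref{series}.
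\end{proof}

\section{Foliations and a Kawamata--Miyaoka type inequality}

Keep Setting~\ref{setting}. We normalize the slope of a torsion-free sheaf $\mathcal E$ on $X$ as $c_1(\mathcal E)\cdot L^{n-1}/(V\operatorname{rank}\mathcal E)$. Let $a_1\ge\dots\ge a_n$ be the slopes of the Harder--Narasimhan quotients of $\mathcal T_X$, each repeated according to its rank. Then $\sum a_i=1$. The tangent sheaf of a $\mathbb Q$-factorial log canonical projective variety with nef anticanonical divisor is generically nef \cite{Ou}. Applied to $Y$, this gives $a_n\ge0$.

We call $r<n$ a \emph{break} if $a_r>a_{r+1}$. In this case $2a_r>a_{r+1}$, so the term $\mathcal F$ of rank $r$ in the filtration is closed under the Lie bracket. Since $a_r>0$, it is ample on a general complete intersection curve. Its general leaf is therefore algebraic, with rationally connected closure \cite{BM,KST}.

\subsection{Degrees of leaves}
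The second inequality below is due to Bie and Yu \cite[\S3]{BY}. We prove both together, using the graph of the foliation as in \cite{BM}.

\begin{lem}\label{leaves}
If $r$ is a break and $G$ is the closure of a general leaf of $\mathcal F$, then
\[
(L^r\cdot G)\,a_1\cdots a_r\le1.
\]
Moreover, $V a_1\cdots a_n\le(1+\frac1n)^n$.
\end{lem}

\begin{proof}
For the second assertion we may assume that $a_n>0$, and we set $r=n$, $\mathcal F=\mathcal T_X$, and $G=X$. In both cases put $d=L^r\cdot G$.

Let $\Gamma\subset X\times X$ be the closure of the set of pairs of points lying on the same general leaf. It is irreducible of dimension $n+r$ and is invariant under exchanging the factors. Let $L_1,L_2$ be the two pullbacks of $L$, and put $b_j=L_1^j\cdot L_2^{n+r-j}\cdot\Gamma$. Then $b_r=b_n=dV$. If $r<n$, the Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} give $b_{n-1}\ge dV$. If $r=n$, then $b_{n-1}=0$.

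Let $C$ be the intersection of $n-1$ general members of $|kL|$ for $k\gg0$, and put $\ell=L\cdot C=k^{n-1}V$. Along $C$, the variety $X$ is smooth and $\mathcal F$ is a subbundle. By the restriction theorem \cite{Fle}, the Harder--Narasimhan slopes of $\mathcal F|_C$ are $\ell a_1,\dots,\ell a_r$. By Bertini's theorem, $Z=\Gamma\cap(C\times X)$ is integral of dimension $r+1$. Let $\mathcal W_m$ be the direct image of $\OO_Z(mL_2)$ on $C$, and let $N$ be its rank. Since $L_2$ is ample over $C$, asymptotic Riemann--Roch gives
\begin{equation}\label{lower}
N=\frac{dm^r}{r!}+O(m^{r-1}),\qquad
\frac{\deg\mathcal W_m}{\ell N}=\frac{b_{n-1}}{dV}\cdot\frac m{r+1}+O(1).
\end{equation}

The local leaves through the points of $C$ form a smooth analytic germ along the diagonal copy of $C$. This germ is Zariski dense in $Z$, and the normal bundle of $C$ in it is $\mathcal F|_C$. The order of vanishing along $C$ therefore defines a finite filtration of $\mathcal W_m$ whose $j$-th quotient is a subsheaf of $\Sym^j\mathcal F^*|_C\otimes\OO_C(mL)$. In characteristic zero, the Harder--Narasimhan slopes of this bundle are the numbers $\ell(m-\sum\alpha_ia_i)$, where $\alpha\in\mathbb Z_{\ge0}^r$ and $|\alpha|=j$. It follows that
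\[
\frac{\deg\mathcal W_m}{\ell N}\le m-J_N,
\]
where $J_N$ is the mean of the $N$ smallest values of $\sum\alpha_ia_i$ on $\mathbb Z_{\ge0}^r$, counted with multiplicity. Counting lattice points in a large simplex gives
\[
J_N=\Bigl(\frac r{r+1}+o(1)\Bigr)(r!\,Na_1\cdots a_r)^{1/r}.
\]
Comparing with \eqref{lower} and letting $m\to\infty$, we obtain
\[
r\,(d\,a_1\cdots a_r)^{1/r}\le r+1-\frac{b_{n-1}}{dV}.
\]
Both assertions follow.
\end{proof}

\begin{cor}\label{slopes}
If $r$ is a break, then $a_1\cdots a_r\le q^{1-r}$. If $1$ is a break, then $a_1\le\frac13$.
\end{cor}

\begin{proof}
We have $L^r\cdot G=q^{r-1}\deg G\ge q^{r-1}$. If $r=1$, the leaves are rational curves, so $L\cdot G\ge3$ by Lemma~\ref{conics}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
We may assume that $q=\qQ(Y)\ge9$. By Lemma~\ref{reduction} we may work in Setting~\ref{setting}. Put
\[
w_i=qa_i,\qquad \gamma=\Bigl(1+\frac1n\Bigr)^{n/(n-2)},\qquad
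(v_1,\dots,v_n)=\Bigl(\frac q3,3,\gamma,\dots,\gamma\Bigr).
\]
Both sequences are non-increasing. We claim that $w_1\cdots w_r\le v_1\cdots v_r$ for every $r$.

At a break, this follows from Corollary~\ref{slopes}. At $r=n$, it follows from Lemma~\ref{leaves} and $V\ge q^{n-1}$. It is trivial at $r=0$ and whenever $w_r=0$. Between consecutive points of the set formed by $0$, $n$, and the breaks, $\log(w_1\cdots w_r)$ is affine in $r$, whereas $\log(v_1\cdots v_r)$ is concave. This proves the claim.

These inequalities for products imply $\sum w_i\le\sum v_i$, since weak majorization is preserved by the increasing convex function $\exp$ \cite[Chapter~5]{MOA}. Hence $q\le\frac q3+3+(n-2)\gamma$. For $1\le p\le2$ and $x\ge0$ we have $(1+x)^p\le1+px+\frac12p(p-1)x^2$, so
\[
(n-2)\gamma\le n-1+\frac1{n(n-2)}<n-1+\frac13.
\]
Thus $2q<3(n+2)+1$, and the theorem follows because $q$ is an integer.
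\end{proof}

\subsection{The second Chern class}

\begin{thm}\label{KM}
In Setting~\ref{setting}, suppose that $n=4$ and $q\ge6$. Then $h\ge e+1$.
\end{thm}

\begin{proof}
Consider the first term of the Harder--Narasimhan filtration. If it has rank $1$ or $2$, then Corollary~\ref{slopes} gives $a_1\le\frac13$ or $a_1^2\le\frac1q$, respectively. If its rank is at least $3$, then $a_1\le\frac13$ because $\sum a_i=1$ and $a_4\ge0$. In every case,
\[
\sum a_i^2\le a_1\le\frac1{\sqrt6}<\frac49.
\]

The rest is a standard computation; compare \cite[Lemma~2.1]{BY}. Extend the filtration to saturated subsheaves of $\mathcal T_W$. Restrict it to the smooth surface $S\subset W$ cut out by two general members of $|kL|$, where $k\gg0$. The quotients $\mathcal Q_j$, of ranks $r_j$, are torsion-free and semistable with respect to the nef and big divisor $L|_S$. Bogomolov's inequality \cite[\S\S3.4 and 7.3]{HL} and the Hodge index theorem give
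\[
2\operatorname{ch}_2(\mathcal Q_j)\le\frac{c_1(\mathcal Q_j)^2}{r_j}
\le\frac{(c_1(\mathcal Q_j)\cdot L|_S)^2}{r_j(L|_S)^2}.
\]
Summing over $j$, we get $(K_W^2-2c_2(W))\cdot L^2\le V\sum a_i^2$. Hence $2qc>\frac59q^3e$, and so $c>10e$. Theorem~\ref{hilbert} now gives $h>e$.
\end{proof}

\section{Candidates with Fano index at least six}

From now on we keep Setting~\ref{setting} with $n=4$ and $q\ge6$. Let $m$ be the dimension of the image of the map $X\dashrightarrow\PP^{h-1}$ given by $|A|$. Since $h\ge2$, we have $m\ge1$. The image is nondegenerate, so it has degree at least $h-m$.

\subsection{Moving surfaces}

\begin{lem}\label{surface}
Suppose that $m\ge2$. Let $D,D'\in|A|$ be general, and let $G$ be a component of $D\cap D'$ not contained in the base locus of $|A|$. Then $\deg G\ge2$. Moreover, a general member of any family of irreducible curves covering $G$ has degree at least $3$.
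\end{lem}

\begin{proof}
By Bertini's theorem, $G$ is a surface, and $D$ and $D'$ meet transversally at its generic point, which is a smooth point of $X$. By Lemma~\ref{conics}, $G$ is not covered by rational curves of degree at most $2$. Let $G'$ be the normalization of $G$, let $S\to G'$ be the minimal resolution, and put $M=K_S+L$.

\medskip
\noindent\textbf{Step 1.} We show that $2A-M$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor on $S$.

At the generic point of $G$, the residue along $D$ and $D'$ identifies $\omega_{G'}$ with the restriction of $\OO_X(K_X+2A)$. We claim that this identification extends to a morphism $\omega_{G'}\to\OO_{G'}(K_X+2A)$ outside a finite set.

Localize $X$ at the generic point of a curve in $G$. The local ring is Gorenstein, and $A$ is Cartier there. Let $\mathfrak p$ be the ideal of $G$. By prime avoidance, we can add elements of $\mathfrak p^2$ to the equations of $D$ and $D'$ so that they form a regular sequence. This does not change the residue at the generic point of $G$. The resulting complete intersection $\Sigma$ has $G$ as a generically reduced component, and $\omega_\Sigma$ is generated by the residue. The trace map for the finite morphism $G'\to\Sigma$ sends $\omega_{G'}$ into $\omega_\Sigma$. This proves the claim.

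Thus $K_{G'}+\Delta\sim(2-q)A$ for an effective divisor $\Delta$. Write its pullback to $S$ as $K_S+\Delta_S$. Since $K_S$ is nef over $G'$, the negativity lemma gives $\Delta_S\ge0$. Finally, $2A-M\sim_{\mathbb Q}\Delta_S$.

\medskip
\noindent\textbf{Step 2.} We show that $M$ is nef and big.

If $M$ is not nef, it is negative on a $K_S$-negative extremal ray. A $(-1)$-curve in this ray would have $L$-degree $0$, contrary to the minimality of the resolution. So the ray is spanned by a ruling or by a line in $\PP^2$, of $L$-degree at most $2$. This is also impossible.

Hence $M$ is nef, and it is semiample by the base point free theorem. If it defines a fibration over a curve, the general fiber is a rational curve of $L$-degree $2$, which is excluded. If $M\equiv0$, then $S$ is a weak del Pezzo surface. A $\PP^1$-fibration on $S$ would again have fibers of degree $2$, so $S=G'=\PP^2$ and $L=\OO(3)$. This contradicts $L\sim qA$, because $A$ restricts to an integral Weil divisor on $G'$.

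\medskip
\noindent\textbf{Step 3.} Since $M$ is Cartier, nef, and big, Step~1 gives
\[
1\le M^2\le2A\cdot M\le4(A|_S)^2=\frac{4\deg G}q.
\]
So $\deg G\ge2$. If $C$ is a general member of a covering family on $S$, then $C$ is nef, and
\[
1\le M\cdot C\le2A\cdot C=\frac{2\deg C}q.
\]
So $\deg C\ge3$.
\end{proof}

\subsection{The three numerical types}

\begin{thm}\label{candidates}
The triple $(e,h,m)$ is one of those in Table~\ref{table}. Moreover, two general elements $x,x'\in R_1$ form a regular sequence, and $R/(x,x')$ is a domain defining a surface $G$ of degree $e$.
\end{thm}

\begin{table}[ht]
\caption{Candidates with $q\ge6$}\label{table}
\begin{tabular}{cccll}
\hline
$e$&$h$&$m$&numerator of \eqref{series}&treated in\\
\hline
$1$&$2$&$1$&$(1-t+t^2)^2$&Proposition~\ref{pencil}\\
$2$&$3$&$2$&$(1+t^2)(1-t+t^2)$&Proposition~\ref{nonpencil}\\
$3$&$4$&$3$&$1+t^2+t^4$&Proposition~\ref{nonpencil}\\
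\hline
\end{tabular}
\end{table}

\begin{proof}
We use $h\ge e+1$ throughout.

Suppose first that $m=1$. On $Y$, the moving part of a general member of $|B|$ consists of $k\ge h-1\ge e$ numerically equivalent prime divisors. Let $F$ be one of them. Its image in $X$ has degree $F\cdot B^2\cdot L\ge1$, and $kF\cdot B^2\cdot L\le e$. So $k=e=h-1$ and $F\cdot B^2\cdot L=1$. Since $F$ moves,
\[
0\le e\,F^2\cdot B\cdot L\le F\cdot B^2\cdot L=1.
\]
By Lemma~\ref{nearly} and Corollary~\ref{parity} on $Y$, the number $F^2\cdot B\cdot L$ is an odd integer. Hence $e=1$ and $h=2$. Every member of $|A|$ then has degree $1$ and is a prime divisor. So two distinct members meet in a surface $G$ of degree $1$.

Suppose now that $m\ge2$. On a resolution of $X$ and of the base locus, write $A\sim_{\mathbb Q}N+Z$, where $|N|$ is the free moving part and $Z\ge0$. The sum of the degrees of the surfaces $G$ in Lemma~\ref{surface} is
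\begin{equation}\label{bezout}
N^2\cdot A\cdot L\le N\cdot A^2\cdot L\le A^3\cdot L=e.
\end{equation}

If $m=4$, then $e/q=A^4\ge N^4\ge h-4\ge1$. This gives both $e\ge6$ and $e\ge6(e-3)$, a contradiction.

If $m=3$, then $h\ge4$, and $G$ is mapped onto a curve of degree at least $h-3$. So the moving part of $|A|$ on $G$ has at least $h-3$ components. By Lemma~\ref{surface},
\[
e\ge\deg G\ge3(h-3)\ge3(e-2).
\]
Hence $e=\deg G=3$ and $h=4$.

If $m=2$, then $h\ge3$, and there are at least $h-2$ surfaces $G$. By Lemma~\ref{surface},
\[
e\ge2(h-2)\ge2(e-1).
\]
Hence $e=\deg G=2$ and $h=3$.

In the last two cases equality holds in \eqref{bezout}. So $Z\cdot A^2\cdot L=0$, and $|A|$ has no fixed divisor on $X$.

In all three cases, therefore, $x,x'$ is a regular sequence. Since $A$ is nearly Cartier, the cycle of its zero scheme has degree $e=\deg G$. So this scheme is irreducible and generically reduced. The Cohen--Macaulay ring $R/(x,x')$ is thus a domain.
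\end{proof}

\section{Ruling out Fano indices greater than six}

\subsection{The cases $h=3$ and $h=4$}

\begin{prop}\label{nonpencil}
If $h=4$, then $q=6$ and $X\simeq\PP(1,1,1,1,2)$. If $h=3$, then $q=6$ and $X$ is a hypersurface of degree $4$ in $\PP(1,1,1,2,2,3)$.
\end{prop}

\begin{proof}
Let $G$ be as in Theorem~\ref{candidates}. The restriction of $R_2$ to $G$ has dimension
\[
(2h+e)-(2h-1)=e+1.
\]
Suppose that it maps $G$ onto a curve. Then its moving part has at least $e$ components, of total degree at least $3e$ by Lemma~\ref{surface}. This exceeds $2A\cdot L\cdot G=2e$. So $|2A|$ is generically finite on $G$.

The map given by $|A|$ factors through the map given by $|2A|$, and its general fibers lie in such surfaces $G$. Hence $|2A|$ is generically finite on $X$. In other words, $R_1$ and $R_2$ generate a subring of dimension $5$. Also, a basis of $R_1$ is algebraically independent, since $m=h-1$.

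Suppose that $(e,h)=(3,4)$. Then $\dim R_2=11$, so this subring is generated by four elements of degree $1$ and one of degree $2$. It is therefore a polynomial ring. Comparing growth with $R$ gives $\frac12\le A^4=\frac3q$, so $q=6$. By \eqref{series}, $R$ has Hilbert series $1/((1-t)^4(1-t^2))$. So $R$ equals the subring.

Suppose that $(e,h)=(2,3)$. Then $R_2,R_3,R_4$ have dimensions $8,17,32$. As before, $R_1$ and $R_2$ generate a polynomial ring, now with weights $1,1,1,2,2$. Its part of degree $3$ has dimension $16$, so we can choose $w\in R_3$ outside it. Adjoining $w$ gives a homomorphism to $R$ from the polynomial ring with weights $1,1,1,2,2,3$.

The kernel is a prime ideal of height $1$, so it is principal. It is zero in degrees at most $3$. It is nonzero in degree $4$, where there are $33$ monomials. Hence the image has Hilbert series
\[
\frac{1-t^4}{(1-t)^3(1-t^2)^2(1-t^3)}.
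\]
Comparing growth gives $\frac13\le A^4=\frac2q$, so $q=6$. This series then agrees with \eqref{series}, and the image is all of $R$.
\end{proof}

\subsection{The case of a pencil}
When $h=2$, the surface $G$ is the base locus of $|A|$. It does not move, so Lemma~\ref{surface} does not apply.

\begin{prop}\label{pencil}
If $h=2$, then $q=6$ and $X$ is a hypersurface of degree $6$ in $\PP(1,1,2,2,3,3)$.
\end{prop}

\begin{proof}
Let $x_0,x_1$ be a basis of $R_1$. Put $\bar R=R/(x_0,x_1)$ and $G=\Proj\bar R$. By Theorem~\ref{candidates}, $\bar R$ is a Gorenstein domain, $\deg G=1$, and the Hilbert series of $\bar R$ is
\begin{equation}\label{Gseries}
\frac{(1+t^3)^2}{(1-t^2)^2(1-t^q)}.
\end{equation}
Choose $y_1,y_2\in R_2$ lifting a basis of $\bar R_2$.

\medskip
\noindent\textbf{Step 1.} We show that $|L|$ has no base point on $G$.

Let $P\in G$. Since $\dim\bar R_2=2$, some nonzero $y\in\bar R_2$ lies in the homogeneous ideal of $P$. Then $T=\Proj\bar R/(y)$ is a curve through $P$. By \eqref{curve} with $k=4<q$, we have $H^1(T,\OO_T)=0$, and every section of $L|_T$ lifts to $X$. On a projective curve with $H^1(\OO)=0$, reduced or not, every nef line bundle is globally generated \cite[Theorem~12.1]{Lip}. So $P$ is not a base point.

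\medskip
\noindent\textbf{Step 2.} We find a system of parameters of $R$.

By Step~1, we can choose $z\in R_q$ that is nonzero in $\bar R$ and does not vanish at any point of $G$ where $A$ fails to be Cartier. Put $C=\Proj\bar R/(z)$. Then $A|_C$ is an ample line bundle of degree $\deg G=1$. Since $C$ is Cohen--Macaulay, it is integral. By \S\ref{rings}, we have $\omega_C=\OO_C(2A)$, and $y_1,y_2$ is a basis of $H^0(C,\omega_C)$.

The dualizing sheaf of an integral Gorenstein curve of positive arithmetic genus is globally generated \cite[Theorem~1.6]{Har}. So $y_1$ and $y_2$ have no common zero on $C$. Hence $x_0,x_1,z,y_1,y_2$ is a system of parameters, and thus a regular sequence, of $R$.

\medskip
\noindent\textbf{Step 3.} We determine $R$.

By \eqref{Gseries}, the Artinian Gorenstein ring $\Lambda=R/(x_0,x_1,z,y_1,y_2)$ has Hilbert series $1+2t^3+t^6$. The pairing $\Lambda_3\times\Lambda_3\to\Lambda_6$ is perfect. Choosing an isotropic basis, we get
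\[
\Lambda\simeq\mathbb C[w_1,w_2]/(w_1^2,w_2^2),\qquad\deg w_i=3.
\]
Lift the generators and the two relations to $R$. This gives a surjection
\[
\mathbb C[x_0,x_1,y_1,y_2,w_1,w_2,z]/(f_1,f_2)\longrightarrow R,
\]
where $f_i$ has degree $6$ and $f_i\equiv w_i^2$ modulo $(x_0,x_1,y_1,y_2,z)$. In particular $f_1,f_2$ is a regular sequence. Both sides have the same Hilbert series, so the map is an isomorphism.

Suppose that $z$ occurs in neither $f_1$ nor $f_2$. Then $X$ is a cone. Its ruling through a point with $x_0\ne0$ is the rational curve $\Proj\mathbb C[x_0,z]=\PP(1,q)$, which has $L$-degree $1$. This contradicts Lemma~\ref{conics}. So $z$, which has degree $q\ge6$, occurs in a relation of degree $6$. Hence $q=6$ and $z$ occurs linearly. Eliminating $z$ leaves a single relation of degree $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $Y_0$ for the given $4$-fold, and suppose that $q=\qQ(Y_0)\ge6$. Take a Weil divisor $B_0$ with $-K_{Y_0}\sim_{\mathbb Q}qB_0$, and let $k$ be the order of the torsion class $\tau=K_{Y_0}+qB_0$. Lemma~\ref{reduction} puts us in Setting~\ref{setting}, where $X$ is the anticanonical model of a cyclic cover of $Y_0$ of degree $k$. By Theorem~\ref{candidates} and Propositions~\ref{nonpencil} and~\ref{pencil}, we have $q=6$ and $h=e+1$, and $X$ belongs to one of the three families.

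It remains to show that $k=1$. We have
\[
e=k\,B_0^3\cdot(-K_{Y_0}),\qquad h=\sum_{j=0}^{k-1}h^0(Y_0,B_0+j\tau).
\]
By Lemmas~\ref{nearly} and~\ref{integer}, $k$ divides $e$. For $D=B_0+j\tau$, vanishing gives
\[
h^0(Y_0,D)=\chi(Y_0,D)-\chi(Y_0,D+K_{Y_0}).
\]
By Theorem~\ref{RR}, this number does not depend on $j$. So $k$ also divides $h$. As $h=e+1$, we get $k=1$, and $X$ is the anticanonical model of $Y_0$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BY]{BY} P.~Bie and Z.~Yu, \emph{Sharp anticanonical volume bounds for Gorenstein Fano fourfolds of Picard number one}, arXiv:2610.09419.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BM]{BM} F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in Foliation Theory in Algebraic Geometry, Springer, 2016, 21--51.

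\bibitem[Fle]{Fle} H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. \textbf{59} (1984), 635--650.

\bibitem[Fuj]{Fuj} T.~Fujita, \emph{Classification Theories of Polarized Varieties}, Cambridge University Press, 1990.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. \textbf{26} (1986), 375--386.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JL]{JL} C.~Jiang and H.~Liu, \emph{A canonical Fano threefold has Fano index $\le66$}, arXiv:2508.16364.

\bibitem[Kaw88]{Kaw88} Y.~Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.

\bibitem[Kaw92]{Kaw92} Y.~Kawamata, \emph{Boundedness of $\mathbb Q$-Fano threefolds}, Contemp. Math. \textbf{131}, Part 3 (1992), 439--445.

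\bibitem[KMM]{KMM} Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[KST]{KST} S.~Kebekus, L.~Sol\'a Conde, and M.~Toma, \emph{Rationally connected foliations after Bogomolov and McQuillan}, J. Algebraic Geom. \textbf{16} (2007), 65--81.

\bibitem[KO]{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[Lip]{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

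\bibitem[Liu25]{Liu25} H.~Liu, \emph{A Kawamata--Miyaoka type inequality for Fano varieties of arbitrary Picard number}, arXiv:2511.13425.

\bibitem[Liu26]{Liu26} H.~Liu, \emph{Kawamata--Miyaoka type inequality for varieties with nef anticanonical divisor}, arXiv:2608.26597.

\bibitem[MOA]{MOA} A.~W.~Marshall, I.~Olkin, and B.~C.~Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.

\bibitem[MP]{MP} S.~Mori and Y.~Prokhorov, \emph{Multiple fibers of del Pezzo fibrations}, Proc. Steklov Inst. Math. \textbf{264} (2009), 131--145.

\bibitem[Ou]{Ou} W.~Ou, \emph{On generic nefness of tangent sheaves}, Math. Z. \textbf{304} (2023), Paper No.~58.

\bibitem[Pro]{Pro} Y.~Prokhorov, \emph{$\mathbb Q$-Fano threefolds of large Fano index, I}, Doc. Math. \textbf{15} (2010), 843--872.

\bibitem[Suz]{Suz} K.~Suzuki, \emph{On Fano indices of $\mathbb Q$-Fano $3$-folds}, Manuscripta Math. \textbf{114} (2004), 229--246.

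\bibitem[Wang]{Wang} C.~Wang, \emph{Fano varieties with conjecturally largest Fano index}, arXiv:2308.06563.

\bibitem[Wat]{Wat} K.-i.~Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. \textbf{83} (1981), 203--211.

\end{thebibliography}

\end{document}
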